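# The Buchsbaum–Rim residue formula by counting polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g\colon E\to F$ be a morphism of Hermitian vector bundles that is injective outside a point $x$. Andersson, Lärkäng, Nkunzimana and Wulcan proved that the residue current $M^g$ equals $e\,[x]$, where $e$ is the Buchsbaum–Rim multiplicity of $\operatorname{coker}g^*$. Their proof rests on the intersection formula of Henry–Merle and Kleiman–Thorup. We give a short proof directly from the definition of $e$ by lengths. It uses a count of polynomials, Stokes' theorem, and the fact that the degree of a projective variety is its volume.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a complex manifold of dimension $n\ge1$. Let $g\colon E\to F$ be a holomorphic morphism of Hermitian vector bundles that is injective on every fibre outside $x\in X$. Put
$$r=\operatorname{rank}E\ge 1,\qquad N=n+r-1,\qquad dd^c=\tfrac{i}{2\pi}\partial\bar\partial .$$

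**The multiplicity.** Choose coordinates $z$ centred at $x$ and holomorphic frames for $E$ and $F$. Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be the fibre coordinates on $E$. Let $\mathcal O=\mathbb C\{z\}$, with maximal ideal $\mathfrak m$, and let $S_k\subset\mathcal O[\alpha]$ be the module of forms of degree $k$ in $\alpha$. A product or power of linear subspaces of $\mathcal O[\alpha]$ means the $\mathbb C$-span of the products of their elements.

Then $S_1=\mathcal O(E^*)_x$, and $K=\operatorname{Im}g_x^*$ is the submodule generated by the components of $g(z)\alpha$. The module $\mathcal M_x=S_1/K$ has finite length. Its Buchsbaum–Rim multiplicity [BR] is by definition
$$e(\mathcal M_x)=\lim_{k\to\infty}\frac{N!}{k^N}\dim_{\mathbb C}S_k/K^k .\tag{1}$$

**The current.** Let $p\colon\mathbb P(E)\to X$ be the bundle of lines in $E$, and let $Z=\{g\alpha=0\}\subset p^{-1}(x)$. For a local holomorphic frame $a$ of the tautological line bundle, put
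$$\omega=dd^c\log|a|_E^2,\qquad \varphi=\log|ga|_F^2,\qquad \theta=dd^c\varphi\ \text{ on }\mathbb P(E)\setminus Z .$$
The smooth forms $\omega$ and $\theta$ do not depend on $a$. We write $\theta^k$ for the pointwise power, extended by zero over $Z$.

The generalized Monge–Ampère products of [A1] are $[dd^c\varphi]^k=dd^c(\varphi\,\theta^{k-1})$. Their residues $R_k=\mathbf 1_Z[dd^c\varphi]^k$ are thus given by
$$dd^c(\varphi\,\theta^{k-1})=\theta^k+R_k,\qquad k\ge1.\tag{2}$$
The current $M^g$ of [A2] is
$$M^g=p_*\sum_{k\ge1,\ j\ge0}R_k\wedge\omega^j .\tag{3}$$
(The term $R_0=\mathbf 1_Z$ is zero as a current, so we omit it.) The definition comes with the following basic facts [A1], [A2, §2].

> **(D)** The forms $\theta^k$ and $\varphi\theta^k$ are locally integrable. The currents $\theta^k$ and $R_k$ are closed and of order zero.

We use nothing else about these currents. For completeness, (D) is verified in §3.

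**Theorem** ([ALNW, Theorem 1.1]). *For every such $g$, and arbitrary Hermitian metrics on $E$ and $F$,*
$$M^g=e(\mathcal M_x)\,[x].$$

### 1.2. Previous work and what is new

For $r=1$ and trivial metrics, the theorem is King's formula for the Hilbert–Samuel multiplicity; see [Ki] and [D2, Lemma 2.1]. The general equality is stated in the introduction of [A2].

The only proof I know is that of [ALNW]. It writes $M^g$ as the direct image of a current on the exceptional divisor of a blow-up of $\mathbb P(E)$. It then identifies the mass with a sum of intersection numbers in Snapper's sense. Finally, it invokes the theorem of Henry–Merle [HM, Proposition 4.2.3] and Kleiman–Thorup [KT1, KT2] that this sum equals $e(\mathcal M_x)$. The whole link with the lengths in (1) lies in that cited theorem.

What is new here is a proof that needs neither that theorem nor the formula for $M^g$ on the exceptional divisor. We define two finite-dimensional spaces of polynomials $V\subset H$ and two explicit forms $\Theta,\Omega$ on $\mathbb P^n\times\mathbb P^{r-1}$. We then show that
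$$\int_X M^g\;=\;\int\Omega^N-\int\Theta^N\;=\;\lim_{k\to\infty}\frac{N!}{k^N}\bigl(\dim H^k-\dim V^k\bigr)\;=\;e(\mathcal M_x).\tag{4}$$
Each equality is one short lemma, and the last uses only Taylor expansion. The proof involves no intersection products, multigraded Hilbert polynomials, reductions of modules or generic choices. It does not assume the case $r=1$.

Two of the ideas have precedents. Viewing a local multiplicity as the loss of degree of a linear system is classical; see [Mu, Chapter 5] for a point and [LM, §3.2] for primary ideals. Lemma 1 is an elementary version for modules that is exact for every $k$. The telescoping sum in Lemma 3 is the one in the mass formula of Andersson–Błocki–Wulcan [ABW, Theorem 1.2]; compare also [A2, Theorem 1.1].

### 1.3. Two textbook facts

Integrals over a variety are taken over its regular part.

**(A) Degree equals volume** (Hilbert, Wirtinger; [Mu, Chapters 5 and 6]). Let $Y\subset\mathbb P^m$ be an irreducible variety of dimension $N$, with homogeneous coordinate ring $\bigoplus_k\mathbb C[Y]_k$. Let $\eta=dd^c\log|y|^2$ be the Fubini–Study form. Then
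$$\lim_{k\to\infty}\frac{N!}{k^N}\dim\mathbb C[Y]_k=\deg Y=\int_Y\eta^N .$$

**(B) Stokes' theorem** (Lelong [Le]; [D1, Chapter III, §2]). Let $\Gamma$ be an irreducible $N$-dimensional subvariety of a compact complex manifold. Every smooth $2N$-form on the manifold is integrable over $\Gamma$, and exact forms have integral zero.

## 2. Proof of the theorem

### Step 1. Counting polynomials

Since $S_1/K$ has finite length, we can fix $c\ge1$ with $\mathfrak m^cS_1\subset K$. Let $Q_d$ be the space of polynomials in $z$ of degree at most $d$, and put
$$H=Q_{2c}\,\alpha_1+\dots+Q_{2c}\,\alpha_r,\qquad V=K\cap H .$$
By the choice of $c$,
$$z^I\alpha_j\in V\quad\text{whenever } c\le|I|\le2c.\tag{5}$$

**Lemma 1.** *The space $V$ generates the $\mathcal O$-module $K$, and $H^k/V^k\cong S_k/K^k$ for every $k\ge1$.*

*Proof.* Let $W\subset V$ consist of the elements of degree at most $c$ in $z$. By (5), $\mathfrak m^cS_1\subset\mathcal OW$. An element of $K$ differs from its Taylor polynomial of degree $c-1$ by an element of $\mathfrak m^cS_1\subset K$, so this Taylor polynomial lies in $W$. Hence $K=\mathcal OW$, which proves the first claim.

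Now $\mathcal O=Q_c^{\,k}+\mathfrak m^{kc}$ and $Q_cW\subset V$. Therefore
$$K^k=\mathcal O\,W^k\subset(Q_cW)^k+\mathfrak m^{kc}S_k\subset V^k+\mathfrak m^{kc}S_k.\tag{6}$$

The space $H^k$ is spanned by the monomials $z^I\alpha^J$ with $|J|=k$ and $|I|\le2kc$. Since $\mathfrak m^{kc}S_k=(\mathfrak m^cS_1)^k\subset K^k$, the natural map $H^k\to S_k/K^k$ is onto. Its kernel contains $V^k$, and by (6) it is contained in
$$V^k+\bigl(H^k\cap\mathfrak m^{kc}S_k\bigr).$$
The second summand is spanned by the monomials with $kc\le|I|\le2kc$. Each of these is a product of $k$ monomials from (5), so it lies in $V^k$. Thus the kernel is $V^k$. $\square$

### Step 2. Dimensions as volumes

Let
$$P=\mathbb P^n\times\mathbb P^{r-1}\supset\mathbb C^n_z\times\mathbb P^{r-1}_\alpha,\qquad P_0=\{0\}\times\mathbb P^{r-1}.$$
After homogenizing in $z$, the space $H$ consists of all forms of bidegree $(2c,1)$ on $P$. Choose a basis $h$ of $H$ and a basis $v=(v_0,\dots,v_m)$ of $V$. The tuple $h$ has no zeros on $P$. The tuple $v$ has no zeros outside $P_0$, even at infinity, because $V$ contains every $z_i^{2c}\alpha_j$ with $1\le i\le n$.

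The components of $v$ generate $K$, and so do those of $g\alpha$. Hence $g\alpha=A(z)v$ and $v=A'(z)g\alpha$ for holomorphic matrices $A,A'$ near $0$. On a small ball $B$ about $0$ we therefore have, for some $\delta>0$,
$$g\alpha=A(z)\,v,\qquad |g\alpha|_F^2\ge\delta\,|v|^2.\tag{7}$$
Norms without a subscript are Euclidean.

Identify $\mathbb P(E)|_B$ with $B\times\mathbb P^{r-1}\subset P$. Choose a real function $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. Define smooth closed forms
$$\Theta=dd^c\log|v|^2+dd^c\Bigl(\chi\log\frac{|g\alpha|_F^2}{|v|^2}\Bigr)\quad\text{on }P\setminus P_0,$$
$$\Omega=dd^c\log|h|^2+dd^c\Bigl(\chi\log\frac{|\alpha|_E^2}{|h|^2}\Bigr)\quad\text{on }P.$$
Near $P_0$ we have $\Theta=\theta$ and $\Omega=\omega$. Powers of $\Theta$ are taken pointwise and extended by zero over the null set $P_0$.

**Lemma 2.** *We have*
$$\int_P\Theta^N=\lim_{k\to\infty}\frac{N!}{k^N}\dim V^k,\qquad \int_P\Omega^N=\lim_{k\to\infty}\frac{N!}{k^N}\dim H^k .$$

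*Proof.* Consider the rational map $[v]\colon P\dashrightarrow\mathbb P^m$. Let $Y\subset\mathbb P^m$ be the closure of its image, and let $\Gamma\subset P\times\mathbb P^m$ be the closure of its graph. The substitution $y=v$ identifies $\mathbb C[Y]_k$ with $V^k$. By (5), the affine coordinates
$$z_i=\frac{z_iz_1^c\alpha_1}{z_1^c\alpha_1},\qquad \frac{\alpha_j}{\alpha_1}=\frac{z_1^c\alpha_j}{z_1^c\alpha_1}$$
on $P$ are ratios of elements of $V$. So $[v]$ is birational onto $Y$. The projections $\Gamma\to P$ and $\Gamma\to Y$ are therefore isomorphisms outside proper subvarieties, which do not affect integrals.

Choose a smooth function $L\colon\mathbb R\to\mathbb R$ that equals $\log$ on $[\delta,\infty)$. Then
$$f(z,[\alpha],[y])=\chi(z)\,L\Bigl(\frac{|A(z)y|_F^2}{|y|^2}\Bigr),$$
extended by zero for $z\notin B$, is smooth on all of $P\times\mathbb P^m$. By (7), the pullback of $\eta+dd^cf$ to $P\setminus P_0$ under the graph map is $\Theta$. Since $(\eta+dd^cf)^N-\eta^N$ is exact, (B) gives
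$$\int_P\Theta^N=\int_\Gamma(\eta+dd^cf)^N=\int_\Gamma\eta^N=\int_Y\eta^N .$$
The first formula now follows from (A).

The second formula is the first one for the morphism $\mathrm{id}\colon E\to E$, with the same $c$ and $\chi$. In that case $K=S_1$ and $V=H$, and the choice $v=h$ gives $\Theta=\Omega$. $\square$

### Step 3. The residue is the difference of the volumes

**Lemma 3.** *We have $M^g=\lambda[x]$, where $\lambda=\int_P\Omega^N-\int_P\Theta^N$.*

*Proof.* By (D) and (3), $M^g$ is closed, has order zero and is supported at $x$. Thus $z_iM^g=\bar z_iM^g=0$. Applying $d$ gives $dz_i\wedge M^g=d\bar z_i\wedge M^g=0$ for all $i$. So $M^g$ has top degree, and it is a point mass $\lambda[x]$. By (3),
$$\lambda=\sum_{k=1}^N\int R_k\wedge\omega^{N-k}.\tag{8}$$

The function
$$u=\chi\log\frac{|g\alpha|_F^2}{|\alpha|_E^2}+(1-\chi)\log\frac{|v|^2}{|h|^2}$$
is smooth on $P\setminus P_0$, and there $dd^cu=\Theta-\Omega$. Regard $R_k$ as a current on $P$ supported in $P_0$. We claim that, as currents on $P$,
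$$dd^c(u\,\Theta^{k-1})=R_k+\Theta^k-\Omega\wedge\Theta^{k-1},\qquad 1\le k\le N.\tag{9}$$
Away from $P_0$ this is an identity of smooth forms. Near $P_0$ we have $u=\varphi-\log|a|_E^2$, so (9) follows from (2) and the closedness of $\theta^{k-1}$.

Pair (9) with the smooth closed form $\Omega^{N-k}$. The left side gives zero because $P$ is compact. Since $\Omega=\omega$ near $P_0$, we obtain
$$\int R_k\wedge\omega^{N-k}=\int_P\Theta^{k-1}\wedge\Omega^{N-k+1}-\int_P\Theta^k\wedge\Omega^{N-k}.$$
The sum (8) therefore telescopes to $\int_P\Omega^N-\int_P\Theta^N$. $\square$

**Conclusion.** Lemmas 3, 2 and 1, in this order, give $M^g=\lambda[x]$ with
$$\lambda=\lim_{k\to\infty}\frac{N!}{k^N}\bigl(\dim H^k-\dim V^k\bigr)=\lim_{k\to\infty}\frac{N!}{k^N}\dim S_k/K^k=e(\mathcal M_x).$$
This proves the theorem. $\blacksquare$

## 3. Remarks

**Consequences of the proof.** We did not assume that the limit (1) exists, nor that the mass of $M^g$ is a nonnegative integer independent of the metrics. Both facts follow from the proof. Since $\dim H^k=\binom{2ck+n}{n}\binom{k+r-1}{r-1}$, it also gives
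$$e(\mathcal M_x)=\binom Nn(2c)^n-\deg Y .$$

For example, let $n=1$, $g=\operatorname{diag}(z,1)$ and $c=1$. Then $H$ embeds $P$ as a quartic scroll in $\mathbb P^5$. The space $V$ is spanned by all the monomials of $H$ except $\alpha_1$. So $Y$ is the cubic scroll obtained by projecting from a point of the quartic, and $e=4-3=1$.

**Verification of (D).** The standard argument that $M^g$ is well defined can be run on $\Gamma$. Let $\pi\colon P\times\mathbb P^m\to P$ be the projection and put $\sigma=\eta+dd^cf$. By (B), $\Theta^k=\pi_*(\sigma^k\wedge[\Gamma])$ is integrable and closed.

Locally on $\Gamma\cap\{y_j\ne0\}$ we have $|v|^2=|v_j|^2|y|^2/|y_j|^2$, so $u$ is $\log|v_j|^2$ plus a smooth function. The current $\log|v_j|^2\,[\Gamma]$ has locally finite mass and its $dd^c$ is positive. This holds for any holomorphic function that vanishes identically on no component of the variety [D1, Chapter III, §4]. Hence $u\Theta^k=\pi_*(u\,\sigma^k\wedge[\Gamma])$ is integrable, and its $dd^c$ has order zero. Near $P_0$ we have $\Theta=\theta$, and $u-\varphi$ is smooth, so (D) follows.

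**Scope.** The paper [ALNW] also gives intersection formulas when $g$ degenerates along a set of positive dimension. Those results are separate from its main theorem and are not treated here.
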